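# Entropy Bounds for the Two Time Scale Property of Singularly Perturbed Systems on Chaotic Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper bounds the rate of chaos in analytic singularly perturbed systems with one fast state. The fast state can move at rate $1/\varepsilon$, but the topological entropy of every invariant set in a fixed box is $O(\varepsilon^{-1/2}\log(1/\varepsilon))$. No hyperbolicity or genericity is assumed. A polynomial example shows that the exponent $1/2$ is sharp. For three classical food chains the bound improves to $O(\log(1/\varepsilon))$. The same bounds hold for the Lyapunov exponents of almost every trajectory.

## 1. Introduction

Mombeini, Khaki Sedigh and Nekoui [1] compared eigenvalues and phase portraits of three chaotic food chains at two values of the perturbation parameter $\varepsilon$. They concluded that, over the whole attractor, decreasing $\varepsilon$ accelerates the fast state and leaves the slow dynamics nearly unchanged. The slow velocities are bounded by the form of the equations. The rate at which trajectories separate is harder to control, because a trajectory that follows a repelling slow manifold amplifies errors by a factor $e^{c/\varepsilon}$.

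Earlier rigorous work describes particular mechanisms. Fenichel theory [2] treats normally hyperbolic slow manifolds. Guckenheimer, Wechselberger and Young [3] constructed chaotic attractors of relaxation oscillators. Haiduc [4] and Pokrovskii et al. [5] obtained chaos from canards, and Deng [6] analyzed chaos in food chains.

For an arbitrary system with one fast state, the Lipschitz constant bounds the entropy by $O(1/\varepsilon)$. Upper semicontinuity of entropy [7, 8] improves this to $o(1/\varepsilon)$, since the limiting fast system has zero entropy. The quantitative estimates behind semicontinuity for analytic maps [9, 10] decay only logarithmically with the scale. To my knowledge, no earlier general bound gains a power of $\varepsilon$.

This paper finds the optimal power. Each trajectory is cut into segments on which either the forward or the backward flow expands little, and the sequences of segments are then counted. The counting adapts Gromov's use of the Bézout and Lelong inequalities [11] and Yomdin's use of Taylor approximation [7]. The frequency $\varepsilon^{-1/2}$ is familiar from the singular Hopf bifurcation [12].

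Section 2 states the results. Section 3 cuts trajectories into segments, and Section 4 refines this for the ecological models. Section 5 derives the entropy bounds and gives the example. Section 6 concludes.

## 2. Singularly Perturbed Systems with One Fast State

Consider

$$\varepsilon\dot x=f(x,y),\qquad \dot y=g(x,y),\qquad x\in\mathbb R,\ y\in\mathbb R^{n-1},\tag{1}$$

where $f,g$ are real analytic near a compact box $Q$. Let $\varphi^t$ be the flow and $K_\varepsilon$ the set of points whose entire trajectory stays in $Q$. Let $h(\varepsilon)$ be the topological entropy of $\varphi^1$ on $K_\varepsilon$, taken as zero if this set is empty. Every attractor in $Q$ lies in $K_\varepsilon$.

Throughout, $\varepsilon>0$ is sufficiently small. Positive constants $c,C$ depend only on $f,g,Q$ and may change from line to line.

**Theorem 1.** *Every system (1) satisfies $h(\varepsilon)\le C\varepsilon^{-1/2}\log(1/\varepsilon)$.*

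**Theorem 2.** *For every $n\ge3$ there are polynomials $f,g$ and a box $Q$ with $h(\varepsilon)\ge c\,\varepsilon^{-1/2}$.*

**Theorem 3.** *For the Rosenzweig–MacArthur, Volterra–Gause and Hastings–Powell models of Section 4, under condition (H) there, $h(\varepsilon)\le C\log(1/\varepsilon)$. Condition (H) holds for all three parameter sets of [1].*

Theorem 1 fails with three fast states, since the fast subsystem can then be chaotic by itself.

The sum of the positive Lyapunov exponents at a point $P$ is measured by

$$\chi^+(P)=\max_{0\le k\le n}\ \limsup_{t\to\infty}\frac1t\log\|\wedge^kD\varphi^t(P)\|.$$

**Corollary 4.** *(a) For Lebesgue almost every $P$ whose forward trajectory stays in $Q$, $\chi^+(P)$ obeys the bound of Theorem 1, and that of Theorem 3 when it applies.*

*(b) If $n=3$, every ergodic SRB measure $\mu$ on $K_\varepsilon$ has Lyapunov exponents*

$$0<\lambda_1\le h(\varepsilon),\qquad\lambda_2=0,\qquad\lambda_3=\frac1\varepsilon\int f_x\,d\mu+O(1+h(\varepsilon))<0.$$

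Part (b) is the counterpart, on the attractor, of the eigenvalue tables in [1]. Part (a) cannot hold for every point, because an equilibrium on a repelling slow manifold has an exponent of order $1/\varepsilon$.

## 3. Analysis with Linearization along Trajectories

The linearization of (1) along a trajectory $P(t)$ is

$$\varepsilon\dot\xi=f_x\xi+f_y\eta,\qquad\dot\eta=g_x\xi+g_y\eta.\tag{2}$$

A segment $P(t)$, $t\in J$, is *forward tame* if $\|D\varphi^{t-s}(P(s))\|\le\varepsilon^{-2}$ for all $s\le t$ in $J$. It is *backward tame* if this holds for all $s\ge t$ in $J$. It is *tame* if it has either property.

An *excursion above* a level $u$ is a time interval with $x=u$ at its ends and $x>u$ inside. Its height is the maximum of $|x-u|$. Excursions below $u$ are defined in the same way.

**Lemma 1.** *There is $c_0\in(0,1]$ such that, on any segment in $Q$ of duration at most $c_0\sqrt\varepsilon$, the fast state crosses a given interval of length $2\sqrt\varepsilon$ at most twice.*

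*Proof.* Let $u$ be the midpoint of the interval, $\tau$ the duration and $y_0$ the initial slow state. Three crossings force an excursion above $u$ and one below $u$, both of height at least $\sqrt\varepsilon$.

Put $\gamma=f_y(u,y_0)\,g(u,y_0)$. The reflection $x\mapsto-x$ reverses the sign of $\gamma$, so we may assume $\gamma\ge0$. Let $[t_1,t_2]$ be an excursion above $u$ of height $m\ge\sqrt\varepsilon$, with maximum at $t_*$. For fixed $w\in[u,u+m]$ and $t\in[t_1,t_2]$,

$$\frac d{dt}f(w,y(t))=f_y(w,y(t))\,g(x(t),y(t))\ge\gamma-C(m+\tau)\ge-Cm.$$

Take $t\in[t_*,t_2]$ and $w=x(t)$. At the first time $s\in[t_1,t_*]$ with $x(s)=w$ we have $\dot x(s)\ge0$. Hence

$$\varepsilon\dot x(t)=f(w,y(t))\ge f(w,y(s))-Cm\tau\ge-Cm\tau.$$

Integration over $[t_*,t_2]$ gives $m\le Cm\tau^2/\varepsilon\le Cc_0^2m$. This is impossible for small $c_0$. ∎

**Lemma 2.** *Every segment in $Q$ of duration at most $c_0\sqrt\varepsilon$ can be cut into at most $C$ tame segments.*

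*Proof.* By Gabrielov's finiteness theorem [13, Theorem 3.14], the fibers of a projection of a compact semianalytic set have a bounded number of components. Thus $f_x(\cdot,y_0)$ either vanishes identically on the $x$-range of $Q$ or has at most $Z$ zeros there, with $Z$ independent of $y_0$. The isolated zeros divide the range into closed intervals, on each of which $f_x(\cdot,y_0)$ does not change sign.

Choose one such interval containing the current value of $x$. Cut the segment when $x$ first reaches distance $2\sqrt\varepsilon$ from that interval, and repeat. Before each cut, $x$ crosses one of at most $2Z$ intervals of length $2\sqrt\varepsilon$ adjacent to the zeros. Lemma 1 therefore allows at most $4Z+1$ pieces.

Since $|y-y_0|\le C\sqrt\varepsilon$, each piece has $f_x\le C\sqrt\varepsilon$ throughout or $f_x\ge-C\sqrt\varepsilon$ throughout. For $E=\varepsilon\xi^2+|\eta|^2$, equation (2) gives

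$$\dot E=2f_x\xi^2+O(\varepsilon^{-1/2}E).$$

So $\dot E\le C\varepsilon^{-1/2}E$ in the first case and $\dot E\ge-C\varepsilon^{-1/2}E$ in the second. In the corresponding time direction $E$ grows by a bounded factor, and the Euclidean norm by at most $C\varepsilon^{-1/2}$. ∎

## 4. The Method on Three Ecological Models

The three models can be written as

$$\varepsilon\dot x=p(x)\big(q(x)-r(y)\big),\qquad\dot y=y\,s(x)-l(y,z),\qquad\dot z=z\,k(y).\tag{3}$$

The equations are those of [1], with evident misprints corrected and with $\nu$ in place of its parameter $\xi$. All parameters are positive.

In each model $q$ has a single critical point $x_*>0$ on $[0,\infty)$, which is a nondegenerate maximum. Define $y_*>0$ by $r(y_*)=q(x_*)$. The following condition excludes equilibria from the fold line $x=x_*$, $y=y_*$:

$$s(x_*)\ne0,\qquad k(y_*)\ne0.\tag{H}$$

### 4.1. The Rosenzweig–MacArthur Model

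For $\beta_1<1$,

$$p=\frac x{\beta_1+x},\quad q=(1-x)(\beta_1+x),\quad r=y,\quad s=p-\delta_1,$$
$$l=\frac{yz}{\beta_2+y},\quad k=\nu\Big(\frac y{\beta_2+y}-\delta_2\Big).$$

The values $\beta_1=0.3$, $\beta_2=\delta_1=0.1$, $\delta_2=0.62$ give $x_*=0.35$ and $y_*=0.4225$. Condition (H) holds because $7/13\ne0.1$ and $169/209\ne0.62$.

### 4.2. The Volterra–Gause Model

The model [14] is

$$\varepsilon\dot x=x(1-x)-\sqrt x\,y,\quad\dot y=-\delta_1y+\sqrt x\,y-\sqrt y\,z,\quad\dot z=\nu z(\sqrt y-\delta_2).$$

Take $\sqrt x,\sqrt y$ as the new $x,y$. This is an analytic conjugacy on $x,y>0$, and Theorem 3 refers to the new variables. The result is (3) with

$$p=\tfrac12,\quad q=x(1-x^2),\quad r=y^2,\quad s=\tfrac12(x-\delta_1),\quad l=\tfrac12z,\quad k=\nu(y-\delta_2).$$

Here $x_*=3^{-1/2}$ and $y_*^2=2\cdot3^{-3/2}$ are irrational. So (H) holds for $\delta_1=0.577$, $\delta_2=0.376$.

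### 4.3. The Hastings–Powell Model

For $\beta_1>1$,

$$p=\frac{a_1x}{1+\beta_1x},\quad q=\frac{(1-x)(1+\beta_1x)}{a_1},\quad r=y,\quad s=p-\delta_1,$$
$$l=\frac{a_2yz}{1+\beta_2y},\quad k=\nu\Big(\frac{a_2y}{1+\beta_2y}-\delta_2\Big).$$

The values $a_1=5$, $a_2=0.1$, $\beta_1=3$, $\beta_2=2$, $\delta_1=0.4$, $\delta_2=0.01$ give $x_*=1/3$ and $y_*=4/15$. Condition (H) holds because $5/6\ne0.4$ and $2/115\ne0.01$.

### 4.4. Tame Segments in the Three Models

Let $Q=[0,x_+]\times[0,y_+]\times[0,z_+]$ be any box with $x_+>x_*$ and $y_+>y_*$. One such box contains all compact invariant sets of nonnegative populations for all $\varepsilon\le1$. Indeed, in the original variables $\dot x<0$ for $x>1$, and $S=\varepsilon x+y+z/\nu$ satisfies

$$\dot S=x(1-x)-\delta_1y-\delta_2z\le C-cS.$$

**Lemma 3.** *Under (H), every segment in $Q$ of duration one can be cut into at most $C$ tame segments.*

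*Proof.* It suffices to treat segments of a small fixed duration $\tau_1$. Put $u=x-x_*$. Where $p>0$, the substitution $\rho=\xi/p(x)$ turns (2) into

$$\varepsilon\dot\rho=pq'\rho-r'\eta_1,\qquad\dot\eta_1=ys'p\,\rho+O(|\eta|),\qquad\dot\eta_2=O(|\eta|).\tag{4}$$

*Step 1: small prey density.* For the Volterra–Gause model, set $x_1=0$ and omit this step. For the other two, choose $x_2\in(0,x_*)$ with $s\le0$ on $[0,x_2]$, and set $x_1=x_2/2$.

An upward crossing of $[x_1,x_2]$ requires $y\le q(x_1)$ at some time. A downward crossing requires $y\ge q(x_2)>q(x_1)$ at some time. For small $\tau_1$ both cannot occur. The segment therefore has at most two parts, each contained in $x\le x_2$ or in $x\ge x_1$.

On a part with $x\le x_2$ we have $\dot y\le0$. The function $G=q(x)-y$ satisfies $\dot G=\varepsilon^{-1}pq'G-\dot y$, so it changes sign at most once. Cut at that time. Then $x$ is monotone on each piece, and we cut again at $x=\varepsilon$.

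Where $x\le\varepsilon$, equation (2) reads

$$\dot\xi=\varepsilon^{-1}p'G\xi+O(|\xi|+|\eta|),\qquad\dot\eta=O(|\xi|+|\eta|).$$

Since $p'>0$, the piece is forward tame if $G\le0$ and backward tame if $G\ge0$.

Where $\varepsilon\le x\le x_2$, choose a constant $b$ with $bq'\ge ys'$. By (4), $E=b\varepsilon|\rho|+|\eta|$ satisfies $\dot E\ge-CE$ almost everywhere. Also $c\varepsilon|(\xi,\eta)|\le E\le C|(\xi,\eta)|$, so the piece is backward tame.

*Step 2: one side of the fold.* From now on $x\ge x_1$. Then $p\ge c$, and $pq'$ has the sign of $-u$, with $|pq'|\ge c|u|$. Define

$$m(y)=s'(x_*)p(x_*)\,\frac y{r'(y)},\qquad E=\varepsilon(m+\varepsilon)\rho^2+|\eta|^2.$$

The weight $m$ is a positive constant in the Volterra–Gause model. In the other two it is a positive multiple of $y$, and $|\dot y|\le Cy$. In all cases $y\le Cm$ and $|\dot m|\le Cm$. Equation (4) gives

$$\dot E=2(m+\varepsilon)pq'\rho^2+2(ys'p-mr')\rho\eta_1+O(E).$$

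Since $|ys'p-mr'|\le Cm|u|$, the middle term is at most $m|pq'|\rho^2+C|\eta|^2$ in absolute value. Thus $\dot E\le CE$ when $u\ge0$, and $\dot E\ge-CE$ when $u\le0$. Also $c\varepsilon|(\xi,\eta)|\le\sqrt E\le C|(\xi,\eta)|$. Every piece on which $u$ does not change sign is therefore tame.

*Step 3: crossings of the fold.* Put $v=q(x_*)-r(y)$ and $d=q(x_*)-q(x)$. Then, for some $c_1>0$,

$$\varepsilon\dot u=p\,(v-d),\qquad d\ge2c_1u^2.\tag{5}$$

If $v$ never vanishes on the segment, $u$ has at most one zero and Step 2 applies.

Otherwise $y$ stays within $C\tau_1$ of $y_*$. Then $r'\ge c$, and $|k(y)|\ge c$ by (H). Put $\zeta=y_*s(x_*)-l(y_*,z)$, so that

$$\dot v=-r'\dot y,\qquad\dot y=\zeta+O(|u|+|v|).\tag{6}$$

The function $\zeta$ is affine in $z$ with nonzero slope, and is monotone in time. Where $\zeta$ is small, (H) keeps $z$ away from zero, so $|\dot\zeta|\ge c$.

Fix a large constant $A$. The part of the segment with $|\zeta|\le A\sqrt\varepsilon$ is thus an interval of duration $O(\sqrt\varepsilon)$. Lemma 2 cuts it into boundedly many tame pieces.

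On the part with $\zeta\ge A\sqrt\varepsilon$, we claim that there is no excursion below $x_*$. Suppose $[t_1,t_2]$ is one. By (5), $v(t_1)\le0\le v(t_2)$. Hence some $t_0\in[t_1,t_2]$ has $v(t_0)=0$ and $\dot v(t_0)\ge0$. By (6), $u(t_0)\le-cA\sqrt\varepsilon$.

The quantity $v-c_1u^2$ is negative at $t_0$ and nonnegative at $t_2$. Let $t$ be its first zero after $t_0$. On $[t_0,t]$, equation (5) gives $\varepsilon\dot u\le-cu^2$, so $u(t)\le u(t_0)$. At time $t$, equations (5) and (6) give

$$\frac d{dt}(v-c_1u^2)\le C|u|-c|u|^3/\varepsilon<0$$

if $A$ is large. This contradicts the choice of $t$ and proves the claim.

Relations (5) and (6) keep their form under $(t,u,\zeta)\mapsto(-t,-u,-\zeta)$. So the part with $\zeta\le-A\sqrt\varepsilon$ has no excursion above $x_*$. On each of these two parts $u$ changes sign at most twice, and Step 2 finishes the proof. ∎

## 5. Phase Space Analysis on the Invariant Set

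### 5.1. Counting Trajectories

In fast time the vector field is $(f,\varepsilon g)$. Hence there are constants $\tau_0\le1/2$, $r_0\le1$ and $L\ge1$ with the following property. For $|t|\le\tau_0\varepsilon$, the map $\varphi^t$ is holomorphic on the complex $r_0$-neighborhood $W$ of $Q$, with first and second derivatives bounded by $e^L$.

Put $F=\varphi^{\tau_0\varepsilon}$ and $K=K_\varepsilon$. All balls below are complex. For $P\in K$, induction gives

$$F^{\pm\ell}\text{ is holomorphic and }e^{L\ell}\text{-Lipschitz on }B(P,r_0e^{-L\ell}),\text{ with values in }W.\tag{7}$$

On $K$ define $d_T(P,P')=\max_{0\le j\le T}|F^jP-F^jP'|$.

An *itinerary* of length $T$ and radius $\varrho$ consists of integers $0=T_0<\dots<T_R=T$, signs $\sigma_i$ and centers $o_i$. With $\ell_i=T_i-T_{i-1}$, we require that $H_i=F^{\sigma_i\ell_i}$ be defined on $B(o_i,4\varrho)$, with all intermediate iterates in $W$.

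A point $P\in K$ *follows* the itinerary if the points $P_i=F^{T_i}P$ satisfy $|P_{i-1}-o_i|\le\varrho$ when $\sigma_i=+$, and $|P_i-o_i|\le\varrho$ when $\sigma_i=-$.

Two classical facts are needed.

* **Bézout's inequality** [15]. The degrees of the irreducible components of a set defined by $m$ polynomials of degree at most $D$ sum to at most $D^m$.
* **Lelong's inequalities** [16]. Let $V$ be a complex algebraic set of pure dimension $n$. Its volume in a ball of radius $t$ centered on $V$ lies between $\omega_nt^{2n}$ and $(\deg V)\,\omega_nt^{2n}$, where $\omega_n=\pi^n/n!$.

By comparing volumes, a $\kappa$-separated subset of $V$ of diameter at most $\Delta$ has at most $(\deg V)(1+2\Delta/\kappa)^{2n}$ points.

**Lemma 4.** *Let $T\ge2$, $\varrho,\delta\in[e^{-T},1]$ and $\ell=\max\ell_i$. The points following a given itinerary can be covered by*

$$\exp\big(C(R\log T+\ell+\log(1/\delta))\big)$$

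*sets of $d_T$-diameter at most $\delta$.*

*Proof.* Set $\theta=e^{-A_1T}$, with the constant $A_1$ so large that

$$8T\theta e^{2LT}\le\min(\varrho,r_0,\delta).\tag{8}$$

Let $\Pi_i$ be the Taylor polynomial of $H_i$ at $o_i$ of degree $D$. By Cauchy's estimates, $\Pi_i-H_i$ and its derivative are at most $C\varrho^{-1}(3/4)^D$ on $B(o_i,2\varrho)$. Choose $D\le CT$ so that both are at most $\theta$.

Define an algebraic set in $\mathbb C^{n(R+1)}$ by

$$Z_i=\Pi_i(Z_{i-1})\ \text{ if }\sigma_i=+,\qquad Z_{i-1}=\Pi_i(Z_i)\ \text{ if }\sigma_i=-.\tag{9}$$

Let $V$ be the union of its $n$-dimensional components. Then $\deg V\le D^{nR}$.

For each $P$ following the itinerary, we construct a solution of (9) with $Z_0=P$ and

$$|Z_i-P_i|\le i\theta e^{LT_i}.\tag{10}$$

Condition (8) keeps every point used below inside the balls where (7) and the Taylor estimates hold.

If $\sigma_i=+$, equation (9) defines $Z_i$, and (10) follows from (7).

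If $\sigma_i=-$, put $\Phi=F^{\ell_i}$. The map

$$w\mapsto Z_{i-1}-(\Pi_i-H_i)(\Phi(w))$$

sends the closed $\theta$-ball about $Z_{i-1}$ into itself and has Lipschitz constant at most $\theta e^{L\ell_i}\le1/8$. For its fixed point $w$, set $Z_i=\Phi(w)$. Since $H_i(Z_i)=w$, equation (9) holds, and (7) gives (10). Moreover $\|D\Pi_i(Z_i)D\Phi(w)-I\|\le1/8$, so $D\Pi_i(Z_i)$ is invertible.

The Jacobian of (9) with respect to $Z_1,\dots,Z_R$ is therefore block triangular and invertible. Hence the solution lies in $V$.

Now take a maximal set of points that follow the itinerary and have pairwise $d_T$-distance greater than $\delta/2$. Put $\kappa=\delta e^{-L\ell}/2$. Any two of these points are more than $\kappa$ apart at one of the times $T_i$.

By (8) and (10), the corresponding points of $V$ are $\kappa/2$-separated. They form a set of diameter at most $CT$, so their number is at most $D^{nR}(CT/\kappa)^{2n}$. The closed $d_T$-balls of radius $\delta/2$ about the chosen points give the cover. ∎

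### 5.2. From Tame Segments to Entropy

**Proposition 5.** *If every segment in $K_\varepsilon$ of duration one can be cut into at most $N$ tame segments, then $h(\varepsilon)\le CN\log(1/\varepsilon)$.*

*Proof.* Let $\mathcal N(T,\delta)$ be the least number of sets of $d_T$-diameter at most $\delta$ that cover $K$. It is submultiplicative in $T$, so

$$h_\delta:=\lim_T\frac{\log\mathcal N(T,\delta)}T=\inf_T\frac{\log\mathcal N(T,\delta)}T.$$

The entropy of $F|_K$ is $\lim_{\delta\to0}h_\delta$. Put

$$M=\lfloor1/(\tau_0\varepsilon)\rfloor,\qquad A_2=L+\log(4/r_0),\qquad\delta(m)=e^{-A_2m}.$$

*Step 1: the scale $\delta(M)$.* Round the cutting times down to multiples of $\tau_0\varepsilon$. This changes the derivative bounds by a constant factor. Every $F$-orbit of length $M$ then has at most $N$ pieces, and on each piece either all forward or all backward derivatives are at most $M^3$.

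Consider a forward piece starting at $P$, and a complex point $P'$ with $|P'-P|\le M^{-8}$. While the differences $e_j=F^jP'-F^jP$ stay smaller than $r_0$, they satisfy

$$e_{j+1}=DF(F^jP)e_j+O(|e_j|^2).$$

Consequently

$$|e_j|\le M^3|e_0|+CM^3\sum_{i<j}|e_i|^2.$$

For large $M$, induction gives $|e_j|\le2M^3|e_0|<r_0$ along the whole piece. Thus the iterates are defined on $B(P,M^{-8})$ and stay in $W$. The same holds for $F^{-1}$ at the endpoint of a backward piece.

Take $T=M^2$ and $\varrho=M^{-8}/5$. Choose centers from a fixed $\varrho$-net of $Q$ with at most $CM^{8n}$ points. Every point of $K$ then follows an itinerary with $R\le NM$ and $\ell\le M$. There are at most $\exp(CNM\log M)$ such itineraries. Lemma 4 gives

$$h_{\delta(M)}\le\frac{\log\mathcal N(M^2,\delta(M))}{M^2}\le\frac{CN\log M}M.\tag{11}$$

*Step 2: smaller scales.* For a single analytic map of a compact manifold, the estimate of this step is due to Yomdin [9] in dimension two and to Binyamini and Novikov [10] in general. The uniform local version needed here follows from Lemma 4.

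Let $m\ge M$ and $T=m^2$, and take a subset of $K$ of $d_T$-diameter at most $\delta(m)$. By (7), its points follow a single itinerary with $R=m$, $\ell_i=m$, all signs positive and $\varrho=\delta(m)$. The centers lie on the orbit of any one of its points.

Lemma 4 covers this subset by $e^{Cm\log m}$ sets of $d_T$-diameter at most $\delta(2m)$. Applying this on $j$ successive time blocks gives

$$\mathcal N(jT,\delta(2m))\le\mathcal N(jT,\delta(m))\,e^{Cjm\log m}.$$

Hence $h_{\delta(2m)}\le h_{\delta(m)}+C(\log m)/m$.

Sum this over $m=M,2M,4M,\dots$ and use (11). The entropy of $F|_K$ is at most $CN(\log M)/M$. Division by $\tau_0\varepsilon$ gives the bound on $h(\varepsilon)$. ∎

*Proof of Theorems 1 and 3.* Lemma 2 allows $N=C\varepsilon^{-1/2}$ in Proposition 5. For the ecological models, Lemma 3 allows $N=C$. ∎

### 5.3. Lyapunov Exponents

*Proof of Corollary 4.* Cut off the vector field outside a neighborhood of $Q$ and regard it as a smooth field on a torus.

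Burguet's theorem [17] states that, for a $C^\infty$ map of a compact manifold, Lebesgue almost every $P$ has a limit of empirical measures with entropy at least $\chi^+(P)$. Apply it to $\varphi^1$. If the forward trajectory of $P$ stays in $Q$, this measure is supported on $K_\varepsilon$. The variational principle gives $\chi^+(P)\le h(\varepsilon)$, which proves (a).

An SRB measure has a positive exponent, and its entropy equals the sum of its positive exponents [18]. Ruelle's inequality for the reversed flow then gives a negative exponent. The flow direction gives a zero exponent. Thus $\lambda_1=h_\mu\le h(\varepsilon)$. Liouville's formula gives $\lambda_1+\lambda_3=\varepsilon^{-1}\int f_x\,d\mu+O(1)$, which proves (b). ∎

### 5.4. A System with Entropy of Order at Least $\varepsilon^{-1/2}$

*Proof of Theorem 2.* Put $a=\max(x-1,0)$ and $b=\max(-1-x,0)$. Let $\vartheta(x)$ equal $0$ for $x\le-1$ and $1$ for $x\ge1$, and be affine in between. Consider the Lipschitz system

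$$x'=\vartheta U+(1-\vartheta)V,\qquad U'=b-a,\qquad V'=b-3a+a^2/\pi.\tag{12}$$

Start on $x=0$ with $U_0,V_0>0$. The variables $U,V$ are constant while $|x|\le1$.

In $x\ge1$ we have $a=U_0\sin t$ for $0\le t\le\pi$. The trajectory leaves this region with $(U,V)=(-U_0,-V_1)$, where

$$V_1=6U_0-\tfrac12U_0^2-V_0.$$

If $V_1>0$, it reaches $x\le-1$, where $b=V_1\sin t$. It leaves that region with $(U,V)=(U_1,V_1)$, where $U_1=2V_1-U_0$. If also $U_1>0$, it returns to the starting section.

In the coordinates $X=U-5$, $Y=2V-U-5$, this return map is the Hénon map

$$(X,Y)\mapsto(15-X^2-Y,\ X).\tag{13}$$

Devaney and Nitecki [19] proved that $(X,Y)\mapsto(A-X^2-Y,X)$ has a hyperbolic invariant set conjugate to the full 2-shift whenever $A>5+2\sqrt5$. This covers (13).

On a bounded orbit of (13), $w=\sup_j|X_j|$ satisfies $w^2\le15+2w$, so $w\le5$. If some $X_j=-5$, then $X_{j-1}+X_{j+1}=-10$, and the orbit is the fixed point $(-5,-5)$.

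Take the subshift in which the symbol of this fixed point never occurs twice in succession. It gives a compact hyperbolic set $\Lambda$ of positive entropy on which $X,Y>-5$. Thus $U,V>0$ on $\Lambda$, and the return map of (12) equals (13) near $\Lambda$.

Now approximate the three coefficient functions $\vartheta$, $b-a$ and $b-3a+a^2/\pi$ uniformly by polynomials on a large interval. By mollification and the Weierstrass theorem, the derivatives can be kept bounded and made to converge uniformly outside every neighborhood of $\pm1$.

Trajectories starting near $\Lambda$ cross $x=\pm1$ transversally. The coefficients of their variational equations therefore converge in $L^1$ over one return, uniformly in the starting point. By Gronwall's inequality the return maps converge in $C^1$.

Hyperbolic sets persist, up to conjugacy, under $C^1$-small perturbations [20, Section 18.2], and the return times are bounded. Hence some polynomial system

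$$x'=\tilde\vartheta(x)U+(1-\tilde\vartheta(x))V,\qquad U'=g_1(x),\qquad V'=g_2(x)$$

has a compact invariant set of entropy $h_0>0$.

Set $(y_1,y_2)=\sqrt\varepsilon\,(U,V)$, and let $t$ be $\sqrt\varepsilon$ times the old time. The system becomes

$$\varepsilon\dot x=\tilde\vartheta(x)y_1+(1-\tilde\vartheta(x))y_2,\qquad\dot y_1=g_1(x),\qquad\dot y_2=g_2(x).$$

This has the form (1). For $\varepsilon\le1$ the rescaled invariant set lies in a fixed box and has entropy $h_0\varepsilon^{-1/2}$. For $n>3$, add constant slow variables. ∎

## 6. Conclusions

In an analytic system with one fast state, chaos is separated from the fast time scale on every invariant set in a fixed box. Entropy and typical Lyapunov exponents grow at most like $\varepsilon^{-1/2}\log(1/\varepsilon)$. The power is optimal for entropy, so the rate of chaos is not independent of $\varepsilon$ in general.

For the three food chains of [1], these rates grow at most logarithmically. This includes trajectories with canards and delayed loss of stability, and it gives a rigorous form of the behavior observed there.

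The bounds are asymptotic, and their constants have not been computed. Whether the logarithmic factors in Theorems 1 and 3 can be removed is left open.
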